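\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\uA}{\underline{\mathfrak A}}
\newcommand{\uo}{\underline\omega}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

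\begin{document}
\title{On the dilation covariance of pure scaling limits\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The short-distance limit of a quantum field theory is expected to be dilation covariant. In the algebraic framework, this is known for limit states that average over all scales, but their pure components might still run through a limit cycle or a chaotic orbit of the renormalization group. We exclude this in 3+1 dimensions, for theories with geometric modular action and a stress tensor of canonical dimension. In every pure component of every invariant limit state, the modular group of the forward light cone acts by dilations on the dual net. Nothing is assumed about the trace of the stress tensor, or about uniqueness of the limit. In particular, discrete scale invariance implies continuous scale invariance.
\end{abstract}

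\section{Introduction}

At very short distances, a quantum field theory should lose all memory of its intrinsic scales. Its scaling limit should therefore be a fixed point of the renormalization group, with dilations as an additional symmetry. The scaling algebras of Buchholz and Verch \cite{BV} give this expectation a precise, model independent meaning, but they do not imply it.

Bostelmann, D'Antoni and Morsella \cite{BDM09,BDM} found limit states that are invariant under dilations. These states are mixtures, and the dilations permute their pure components. A dilation symmetry of the pure components themselves was obtained in \cite{BDM} only for convergent scaling limits, where the flow is assumed to settle down. It was left open whether the components can differ from each other in an essential way, for example by containing massive particles. The general problem is still listed as open in \cite{MNO}.

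In the physics literature, such behavior is thought to be excluded in four dimensions by the $a$-theorem \cite{KS}. Limit cycles have been ruled out in perturbation theory \cite{LPR}. The nonperturbative arguments of \cite{LPR,DKST} need hypotheses on dilaton amplitudes, and they leave open the step from vanishing amplitudes to a symmetry. A recent preprint of OpenAI \cite{OAI}, reviewed and extended in \cite{Nak}, derives local conformal symmetry from scale symmetry. There, dilation covariance is an assumption, as it is in the two-dimensional result \cite{MT}. Moreover, the dilations are required to be generated by a local current. No such current is available in an invariant limit state, where the dilations move the center of the algebra.

The aim of this paper is to derive the dilation symmetry. We assume geometric modular action, and a stress tensor whose energy bounds scale canonically. The latter expresses that the number of degrees of freedom stays bounded at small scales. We show that all pure components of invariant limit states then have dilation covariant dual nets. Hence they contain no massive particles, a unique scaling limit is always dilation covariant, and there are no limit cycles.

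The proof studies the transverse distribution of the energy flux through a null plane. Its relation to half-sided modular inclusions goes back to \cite{FLPW,CTT}, and its relation to the $a$-theorem to Hartman and Mathys \cite{HM}. From \cite{OAI,Nak} comes the strategy of examining the flux in the vector $\Box^{-1}T^\alpha{}_\alpha\Omega$, and of comparing two null planes. There, the comparison involves the virial current. We replace it with a sum rule for the stress tensor alone, which holds in any invariant limit state. We then construct the dilations in each pure component from modular groups, in the spirit of \cite{GLW}.

The paper is organized as follows. Sec.~\ref{sec:def} states the assumptions and the main theorem. In Sec.~\ref{sec:null}, we identify the modular generators of null cuts with the energy flux. Sec.~\ref{sec:trace} contains the sum rule, and deduces a locality property of the trace. In Sec.~\ref{sec:dil}, we show that this property implies dilation covariance, and we draw the consequences for scaling limits. We end with an outlook in Sec.~\ref{sec:concl}.

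\section{Definitions and main result}\label{sec:def}

\subsection{The setting}

We work on $\R^{3+1}$ and follow the terminology of \cite{BDM}. A net $\A$ in a positive energy representation has a cyclic invariant vector $\Omega$, with state $\omega$; it is in the vacuum sector if $\Omega$ is unique. It has \emph{geometric modular action} if the modular groups of the wedge algebras are the boosts, and the modular conjugations act as reflections on the net and on the Poincar\'e group. Its dual net is $\A^d(O)=\bigcap_{W\supset O}\A(W)$, where $W$ runs through the wedges.

The scaling algebra $\uA$ is generated by the bounded functions $\lambda\mapsto\underline A_\lambda\in\A(\lambda O)$ on which the rescaled Poincar\'e transformations and the shifts of $\lambda$ act norm continuously. A mean at $\lambda\to0$, applied to $\omega(\underline A_\lambda)$, gives a limit state $\uo_0$, with representation $\pi_0$ and limit net $\A_0$. Geometric modular action passes to $\A_0$ \cite[Sec.~2]{BDM}.

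If the mean is invariant, then $\A_0$ is dilation covariant, and
\begin{equation}
\uo_0=\int_\Z d\nu(z)\,\uo_z ,
\end{equation}
where the $\uo_z$ are pure limit states \cite[Prop.~3.1]{BDM}. Here $\Z$ is the spectrum of the image of the center of $\uA$ under $\pi_0$. The measure $\nu$ has full support, and the functions $z\mapsto\uo_z(\underline A)$ are continuous. We call the corresponding nets $\A_z$ the \emph{pure components} of $\A_0$.

We call a local operator \emph{smooth} if its Poincar\'e orbit is smooth in norm. With $P^0$ the energy, we set $\|\phi\|^{(\ell)}_\lambda=\|(1+\lambda P^0)^{-\ell}\phi(1+\lambda P^0)^{-\ell}\|$.

\begin{definition}\label{def:T}
A \emph{stress tensor} is a hermitian, symmetric, conserved tensor field $T_{\alpha\beta}$ with the following properties.
\begin{enumerate}
\item[(i)] For some $\ell$ and each neighborhood $O$ of $0$, the forms $T_{\alpha\beta}(0)$ are limits of elements of $\A(O)$ in the norm $\|\cdot\|^{(\ell)}_1$.
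\item[(ii)] Let $A\in\A(O)$ be smooth, and let $\zeta$ be a Killing field with generator $G_\zeta$. Within the causal shadow of $\bar O$, let the smooth function $S$ rise from $0$ in the past to $1$ in the future, with $dS$ of compact support, and let $\vartheta\in C_c^\infty(\R^4)$ equal $1$ near that support. Then $[T_{\alpha\beta}(\vartheta\,\zeta^\alpha\partial^\beta S),A]=[G_\zeta,A]$.
\end{enumerate}
It has \emph{canonical dimension} if, for some $\ell$,
\begin{equation}\label{eq:canon}
\sup_{0<\lambda\le1}\lambda^4\|T_{\alpha\beta}(0)\|^{(\ell)}_\lambda<\infty .
\end{equation}
\end{definition}

Condition (i) says that $T$ belongs to the field content of Fredenhagen and Hertel \cite{FH}, and (ii) is the usual Ward identity. Free scalar fields of any mass satisfy all conditions, with the canonical or the improved tensor; cf.\ \cite[Sec.~7]{BDM}.

By (i), after averaging over the Lorentz group, a smeared field $T(\varphi)$ is a limit of smooth local operators in energy weighted norms, together with all its Poincar\'e derivatives. We use this without further notice to extend identities from smooth operators to the $T(\varphi)$.

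\begin{theorem}\label{thm:main}
Let $\A$ be a net in the vacuum sector on $\R^{3+1}$, with geometric modular action and with a stress tensor of canonical dimension. Let $\A_z$ be any pure component of any invariant limit state. Then $\Omega_z$ is cyclic and separating for $\A_z(V_+)$. With $\Delta_{V_+}$ the modular operator, the unitaries $D(\rho)=\Delta_{V_+}^{-i\log\rho/2\pi}$ extend the representation of the Poincar\'e group to the dilations, and
\[
D(\rho)\A_z(W)D(\rho)^*=\A_z(\rho W),\qquad D(\rho)\A_z^d(O)D(\rho)^*=\A_z^d(\rho O)
\]
for all wedges $W$, double cones $O$, and $\rho>0$.
\end{theorem}

\subsection{The stress tensor in the limit}

We call a net in a positive energy representation \emph{scale bounded} if it has geometric modular action and a stress tensor for which \eqref{eq:canon} holds with all $\lambda>0$. We call it \emph{homogeneous} if, in addition, it is dilation covariant with $T$ of dimension $4$. The vacuum may be degenerate in both cases.

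\begin{lemma}\label{lem:limit}
Under the hypotheses of Thm.~\ref{thm:main}, every limit net is scale bounded, and it is homogeneous if the limit state is invariant. The vectors $T(\varphi)\Omega_0$ of the limit theory are norm limits of vectors $\pi_0(\underline A_n)\Omega_0$, uniformly in the limit state.
\end{lemma}

\begin{proof}
Set $\underline T_\lambda=\lambda^4T(0)$, cut off smoothly at $\lambda\sim1$. This family of Fredenhagen--Hertel fields is bounded in $\sup_\lambda\|\cdot\|_\lambda^{(\ell)}$, and the symmetries act continuously on it for large $\ell$. By \cite[Thm.~3.8]{BDM09}, such a family is a limit of elements $\underline A_n\in\uA(O)$ in a norm of this type, for any neighborhood $O$ of $0$. Functions of the rescaled energy act on the closure of $\uA\Omega$ \cite[Lemma~6.1]{BDM}, so that
\[
\|\pi_0(\underline A)\|_\lambda^{(\ell)}\le\limsup_{\lambda'\to0}\|\underline A_{\lambda'}\|^{(\ell)}_{\lambda\lambda'} .
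\]
Hence the $\pi_0(\underline A_n)$ converge, uniformly in the limit state, to a field that obeys (i), and \eqref{eq:canon} for all $\lambda$. The remaining properties are linear identities that are invariant under rescaling, and they pass to the limit. Finally, a shift of $\lambda$ by the factor $\rho$ multiplies $\underline T$ by $\rho^4$ at small scales.
\end{proof}

\section{Null cuts and energy flux}\label{sec:null}

In this section, $\A$ is scale bounded. We use coordinates $y=(u,v,x)$ with $ds^2=2\,du\,dv-dx^2$ and $x\in\R^2$. The translations are $e^{i(ku+Hv+p\cdot x)}$, and the squared mass is $M^2=2kH-p^2$. The wedge $W=\{u>0,\,v<0\}$ has modular objects $J$ and $\Delta=e^{-2\pi K}$, where $e^{itK}ke^{-itK}=e^tk$. We say that an operator has \emph{weight one} if it transforms like $k$. All generators below vanish on the translation invariant vectors, and we disregard that subspace.

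\subsection{Modular generators}

Let $N$ be the plane $v=0$. For a function $\gamma$ on $\R^2$, let $\mathcal R_\gamma$ be the interior of the set of points with $v<0$ whose forward light cone meets $N$ only in $u>\gamma(x)$. Let $\M_\gamma$ be generated by the double cone algebras in $\mathcal R_\gamma$, and let $\St_\gamma$ be the closure of $(\M_\gamma)_{\rm sa}\Omega$. Thus $\M_0=\A(W)$.

Suppose $0\le f\le C(1+x^2)$. The boosts map $\mathcal R_f$ to $\mathcal R_{e^tf}$, and they eventually move every compact subset of $W$ into $\mathcal R_f$. By modular analyticity, $\Omega$ is cyclic for $\M_f$, and $\M_f\subset\M_0$ is a half-sided modular inclusion. By \cite{Wie,AZ}, there is then an operator $P_f\ge0$ of weight one, commuting with $J$, such that
\begin{equation}
\M_{sf}=e^{isP_f}\M_0e^{-isP_f},\qquad s\ge0 .
\end{equation}
For affine $\ell$, we denote by $P_\ell$ the Poincar\'e generator whose exponential maps $\mathcal R_\gamma$ to $\mathcal R_{\gamma+\ell}$. We write $P_\ell=k\,\ell(X)$, which defines $X=(X_1,X_2)$. We also set
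\[
Q=P_{x^2/2},\qquad kR^2=2Q-kX^2 .
\]

We use the following standard facts \cite{Bor,AZ,Lon}.
\begin{enumerate}
\item[(M1)] If $V$ is unitary and $V\St_0\subset\St_0$, then $e^{itK}Ve^{-itK}$ extends to a contractive analytic function on the strip $0<\im t<\pi$.
\item[(M2)] If $P\ge0$ has weight one and commutes with $J$, then $e^{iP}\St_0\subset\St_0$.
\item[(M3)] The modular groups of an increasing sequence of algebras converge strongly to that of the generated algebra, provided $\Omega$ is cyclic and separating for all of them.
\end{enumerate}

Let $\F$ be the set of nonnegative $C^2$ functions whose Hessian is bounded in norm by some $C_f$. Let $\D_-$ be the span of the vectors $A\Omega$ with $A$ smooth and localized in a compact subset of $\{v<0\}$.

\begin{lemma}\label{lem:cuts}
Let $f\in\F$ and $n\in\mathbb N$.
\begin{enumerate}
\item[(a)] $P_f$ commutes with $k$ and $X$.
\item[(b)] $\|e^{P_f\sin t}e^{-tK}\psi\|\le\|\psi\|$ for $\psi\in\St_f$ and $0\le t\le\pi$. Further, $\D_-\subset D(P_f^n)$.
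\item[(c)] $R^2\ge0$, and $\|(P_f-kf(X))^n\psi\|\le C_f^n\|(kR^2)^n\psi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be affine with $f+\ell\ge0$, and let $s\ge0$. Both $e^{isP_{f+\ell}}$ and $e^{isP_\ell}e^{isP_f}$ map $\M_0$ onto $\M_{s(f+\ell)}$, so they conjugate $e^{itK}$ into the same group. Multiplying by $e^{-itK}$ and letting $t\to-\infty$, we see that they coincide. Hence $P_f$ and $P_\ell$ commute, and $P_{f+\ell}=P_f+P_\ell$. In general, we apply this to $f+x^2/m$ and $\ell+\text{const}$, and use (M3) as $m\to\infty$.

(b) Write $\psi=e^{iP_f}\psi_0$ with $\psi_0\in\St_0$. Then $e^{-tK}\psi=\exp(ie^{it}P_f)e^{-tK}\psi_0$, which gives the bound. Now let $\psi\in\D_-$. After a translation in $u$, all $K^j\psi$ lie in $\St_{\epsilon f}+i\St_{\epsilon f}$ for some $\epsilon>0$. Thus $\|P_f^ne^{-tK}K^j\psi\|\le Ct^{-n}$ for $0<t\le1$. The claim follows from Taylor's formula,
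\[
\psi=\sum_{j\le n}\frac{1}{j!}e^{-K}K^j\psi+\int_0^1\frac{t^n}{n!}\,e^{-tK}K^{n+1}\psi\,dt .
\]

(c) For $a\in\R^2$, the generator for $|x-a|^2/2$ is $Q_a=k(|X-a|^2+R^2)/2\ge0$, so $R^2\ge0$. Let $\ell$ be the tangent to $f$ at $a$, and let $Z=P_f-P_\ell$. Since $|f-\ell|\le C_f|x-a|^2/2$, we have
\[
e^{iC_fQ_a}\St_0\subset e^{iZ}\St_0\subset e^{-iC_fQ_a}\St_0 .
\]
The first inclusion is isotony. The second follows from locality, because $J$ acts as a reflection. By (M1), $\|e^{\pm tZ}e^{-tC_fQ_a}\|\le1$ for all $t>0$. Hence the spectral subspace $\{C_fQ_a\le c\}$ is contained in $\{|Z|\le c\}$, and $\|Z^n\psi\|\le C_f^n\|Q_a^n\psi\|$. We apply this on the spectral subspaces of $X$ for a partition of $\R^2$ into small cells, with $a$ in the respective cell, and let the cells shrink.
\end{proof}

Next, we control the generator $H$ of translations off the plane. A related inequality is discussed in \cite{HLM}.

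\begin{lemma}\label{lem:poly}
Let $f\in\F$ and $\psi\in D(H^{1/2})\cap D(P_f^{1/2})$. Then $h(s)=\|H^{1/2}e^{-isP_f}\psi\|^2$ is a polynomial of degree at most two, and the coefficient of $s^2$ is at most $C_f\ip\psi{P_f\psi}$. If $\psi\in D(H)\cap D(P_f^2)$, then $P_f\psi\in D(H^{1/2})$.
\end{lemma}

\begin{proof}
Write $P=P_f$ and $C=C_f$. From $|\nabla f|^2\le2Cf$ one gets $f(x)\le(1+Cv)(f(x')+|x-x'|^2/2v)$. Applied to $\sigma f$, with $\sigma,v>0$, this gives the first of the relations
\begin{equation}\label{eq:DG}
e^{-ivH}\M_{\sigma f}e^{ivH}\subset\M_{\sigma f/(1+C\sigma v)},\qquad
\big\|e^{\sigma P/(1+C\sigma v)}e^{-vH}e^{-\sigma P}\big\|\le1 .
\end{equation}
The second follows by (M1).

Let $0<r<r'$ and $E=e^{-Cr'^2vP/2}$. By \eqref{eq:DG} and its adjoint, $Ee^{zP}e^{-vH}e^{-zP}E$ is a contraction for $|\re z|\le r$ and small $v$. Thus
\[
\Phi_v(z)=v^{-1}\big(\|\psi\|^2-\ip\psi{Ee^{zP}e^{-vH}e^{-zP}E\psi}\big)
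\]
is analytic in that strip, with nonnegative real part. As $v\to0$, we have $\Phi_v(is)\to h(s)+Cr'^2\ip\psi{P\psi}$, which is finite at $s=0$. By Harnack's inequality, the $\Phi_v$ are locally bounded. Hence $h$ is finite, and it extends to an entire function with $\re h(s)\ge-C(\im s)^2\ip\psi{P\psi}$. The first claim follows from the Borel--Carath\'eodory inequality.

For the second claim, note that
\[
\|H^{1/2}(e^{-isP}-1)\psi\|^2=h(s)+h(0)-2\re\ip{e^{-isP}\psi}{H\psi}.
\]
This function is $C^2$, nonnegative, and zero at $s=0$. So it is $O(s^2)$.
\end{proof}

\subsection{Vacuum waves of the stress tensor}

By the Stone--von Neumann theorem for $(\log k,K)$ and $(p,X)$, the Hilbert space is
\[
L^2(\R_+,dk/k)\otimes\K,\qquad \K=L^2(\R^2)\otimes\I .
\]
The operators $M$ and $R^2$ act on $\I$. The K\"all\'en--Lehmann representation of a conserved tensor says that $T_{\alpha\beta}(0)\Omega$ has the wave functions
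\begin{equation}\label{eq:waves}
\begin{gathered}
T_{uu}=k^2s_{33},\qquad T_{ui}=k(Ms_{i3}+p_is_{33}),\\
T_{ij}=M^2s_{ij}+M(p_is_{j3}+p_js_{i3})+p_ip_js_{33},\qquad T^\alpha{}_\alpha=-M^2s_{AA}.
\end{gathered}
\end{equation}
Here $i,j\in\{1,2\}$ and $A,B\in\{1,2,3\}$. The $s_{AB}=s_{BA}$ are generalized vectors in $\I$, with an $SO(3)$ invariant Gram matrix. By \eqref{eq:canon}, $\|1_{[0,m]}(M)s_{AB}\|\le Cm$ for all $m$. We define $L(y)\Omega$ by the wave function $s_{AA}$, so that $\Box L\Omega=T^\alpha{}_\alpha\Omega$. Only these vectors are defined, not a field $L$.

All estimates on waves below follow from $M^2+p^2=2kH$ and two observations.
\begin{enumerate}
\item[(W1)] The amplitude of $T_{\alpha\beta}$ is at most $Ck^{1+e/2}H^{1-e/2}$, where $e$ is the number of indices $u$ minus the number of indices $v$.
\item[(W2)] The set $\{k\sim k_0,\ H\le H_0,\ |p|\le p_0\}$ has spectral weight at most $Ck_0H_0\min(p_0^2,k_0H_0)$.
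\end{enumerate}

\begin{lemma}\label{lem:far}
Let $F_U(u,x)$ be supported in $|u|,x^2\le CU$, with $|\partial_u^nF_U|\le C_nU^{-n}$. Let $\psi$ be a smooth vector for the Poincar\'e group. Then, on the planes $v=\mathrm{const}$, locally uniformly in $v$,
\[
\ip{T_{\alpha\beta}(F_U)\Omega}\psi=o(U^{-(1+e)/2}),\qquad U^{-1}\ip{\partial_vL(F_U)\Omega}\psi=o(U^{-1/2}).
\]
\end{lemma}

\begin{proof}
On the dyadic set $k\sim a/U$, $P^0\sim b$, the first wave has norm at most $C_nU^{-e/2}a^{2+e/2}b^{2-e/2}(1+a)^{-n}$. The second one has norm at most $C_nab^2(1+a)^{-n}$. On this set, the direction of the spatial momentum lies in a cap of area $O(a/Ub)$, and $0<M^2\le Cab/U$. By Sobolev's inequality on $SO(3)$, the corresponding part of $\psi$ has norm at most
\[
C(a/Ub)^{1/2}\,\big\|1(0<M^2\le Cab/U)\,1(P^0\sim b)\,(1+\mathbf J^2)\psi\big\|,
\]
with $\mathbf J$ the angular momentum. The last factor decays rapidly in $b$ and tends to $0$ as $U\to\infty$. Now sum over $a$ and $b$.
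\end{proof}

For $\phi\in C_c^\infty(0,\infty)$, let $\tilde\phi(z)=\int\phi(\tau)e^{-\tau z}d\tau$. We fix $\chi=\tilde\phi_0$ with $\phi_0\ge0$ and $\chi(0)=1$. We let $\sigma_0,\sigma_1,\sigma_2$ stand for any of $s_{33}$, $Ms_{i3}$, $M^2s_{ij}$, respectively.

\begin{lemma}\label{lem:R}
For all $\Lambda>0$, uniformly for $\phi$ in bounded sets,
\[
\|R^{2n}\tilde\phi(M^2/\Lambda^2)\sigma_d\|\le C_n\Lambda^{1+d-2n}.
\]
\end{lemma}

\begin{proof}
The hypotheses are invariant under rescaling, so let $\Lambda=1$. Let $\varphi=\varphi_1(u)\varphi_2(v)\varphi_3(x)$ have compact support in $W$, and let $\Psi=\Delta^{1/4}T_{\alpha\beta}(\varphi)\Omega$. By Lemma~\ref{lem:cuts}(b), $\|(kR^2)^n\Psi\|$ is bounded by a seminorm of $\varphi$. The value of $\Psi$ at $(k,p)$ is
\[
a(k,p)\int dv\,\varphi_2(v)\,e^{v(M^2+p^2)/2k}\;T_{\alpha\beta},
\]
where we can arrange $a\ne0$ near $(k,p)=(1,0)$. For each such $(k,p)$, there is a $\varphi_2$ for which the integral equals $\tilde\phi(M^2)$. It depends smoothly on $(k,p)$. We multiply it by a bump function of $(k,p)$, expand it in a rapidly convergent Fourier series in these variables, and integrate over them. By the triangular form of \eqref{eq:waves}, this represents $\tilde\phi(M^2)\sigma_d$ as a rapidly convergent sum of $(k,p)$-averages of vectors $\Psi$.
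\end{proof}

\subsection{The flux formula}

We now identify $P_f$ with $\int_NfT_{uu}$. The idea, taken from \cite{CTT}, is to compute $P_f=i[K,P_f]$ from the Ward identity for $K$. For nets with a local dilatation current, an identification of this kind is part of \cite{OAI}.

For a smooth local operator $C$, we set $c_{\alpha\beta}(y)=\omega([T_{\alpha\beta}(y),C])$, and we define $c_L$ in the same way. These are smooth functions. Throughout, $\theta$ denotes a smooth cutoff function of compact support that equals $1$ near $0$.

\begin{proposition}\label{pro:flux}
Let $A$ and $B$ be smooth and localized in compact subsets of $W$ and $W'$, respectively, and let $C=BA$. Then, for $f\in\F$,
\begin{equation}\label{eq:flux}
\ip{B^*\Omega}{P_fA\Omega}=\lim_{U\to\infty}\int_{u>0}du\,d^2x\;\theta(u/U)f(x)\,c_{uu}(u,0,x).
\end{equation}
\end{proposition}

\begin{proof}
We may take $A$ and $B$ selfadjoint. Choose $\kappa>0$ such that $A$ is localized in $\mathcal R_\gamma$, where $\gamma=2\kappa(1+x^2)$. The integrand is supported in $u\ge\gamma$. So by Lemma~\ref{lem:far}, the limit exists and does not depend on $\theta$. Set $\xi=iP_fA\Omega$ and $\eta=iP_fB\Omega$. By Lemmas~\ref{lem:cuts} and \ref{lem:poly}, and their reflections under $J$, both vectors lie in $D(H^{1/2})$. So do $B\xi$ and $A\eta$.

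\emph{Local boost charges.} Let $j_\alpha=uT_{u\alpha}-vT_{v\alpha}$ and $U=1/\epsilon=2^n$. Let $\vartheta$ be a smooth function of $u/(1+x^2)$ that rises from $0$ to $1$ between $\kappa/2$ and $\kappa$. We apply Def.~\ref{def:T}(ii) twice.
\begin{itemize}
\item For $A$, let $S$ be the indicator function of the complement of $\{v<0,\,u<U\}$, smoothed over $\epsilon<-v<2\epsilon$ and $U<u<2U$. As cutoff we take $\vartheta$, times a fixed cutoff in $v$.
\item For $B$, let $S$ be the indicator function of $\{v>0,\,u>-U\}$, smoothed in the reflected way. As cutoff we take $1-\vartheta$, times a fixed cutoff in $v$, times a cutoff at scale $U$ in $u$ and $x^2$ that equals $1$ on $\supp\vartheta\cap\{u\le2U\}$.
\end{itemize}
We arrange the cutoffs so that, for $u>0$, both charges contain the same factor $\theta(u/U)$. This gives charges $Z,Z'$ with $[Z,A]=[K,A]$ and $[Z',B]=[K,B]$. Each consists of a slab integral of $j_u$ next to $N$, and of a closing integral of $j_v$ at $|u|\sim U$.

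The charge $Z$ is localized in $W$. So it commutes with $B_s=e^{isP_f}Be^{-isP_f}$ for $s\le0$. For large $n$, the charge $Z'$ is a sum of terms that are each spacelike to a wedge $\mathcal R_\ell$, with $\ell$ a tangent of $\gamma$. By Lemma~\ref{lem:cuts}(a), $A_s\in\M_\ell$ for $s\ge0$, so $Z'$ commutes with $A_s$. Differentiating at $s=0$, we find
\[
\ip\eta{KA\Omega}=2i\im\ip{Z\Omega}{A\eta},\qquad
\ip\xi{KB\Omega}=2i\im\ip{Z'\Omega}{B\xi},
\]
and $iP_fC\Omega=A\eta+B\xi$. With $P_f=i[K,P_f]$, this yields
\begin{equation}\label{eq:ward}
\ip{B\Omega}{P_fA\Omega}=2i\im\ip{Z\Omega}{iP_fC\Omega}-2i\im\ip{(Z+Z')\Omega}{B\xi}.
\end{equation}

\emph{Error terms.} For $i,j\ge0$, we say that a vector is of \emph{type} $(i,j)$ if, for all $m$ and $l$, its part in $\{k\sim2^{m-i},\ 1+H\sim2^{l+j}\}$ has $(1+H)^{-1/2}$-weighted norm at most $C2^{-(|m|+|l|)/2}$. The scalar products of such vectors with finitely many fixed vectors in $D(H^{1/2})$ are bounded by numbers $a_{ij}$ with $\sum a_{ij}^2<\infty$. By the Cauchy--Schwarz inequality,
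\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\sum_{\max(i,j)=n}a_{ij}=0 .
\end{equation}

Let $F$ come from a bounded set of test functions by stretching $(u,v,x)$ with the factors $(2^i,2^{-j},2^{i/2})$. By (W1) and (W2), $2^{-i}j_v(F)\Omega$ is of type $(i,j)$. So is $2^jj_u(F)\Omega$, provided $\int F\,dv=0$ or $j=0$.

Now consider $(Z+Z')\Omega$. A dyadic decomposition in $v$ writes the closing integrals as sums of vectors of types $(n,j)$, $j\le n$. The two slabs add up to a full slab on the side $v>0$, cut off at scale $U$, plus $\vartheta$ times the difference of the two slab profiles. We decompose the profile of the full slab into dyadic differences, which gives types $(n,j)$. We decompose the other term dyadically in $u$, which gives types $(i,n)$, $i\le n$. So the last term in \eqref{eq:ward} tends to $0$ along a subsequence.

In the same way, we may replace $Z\Omega$ in \eqref{eq:ward} by
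\[
\Psi_n=\chi(\epsilon M^2/k)\,T_{uu}\big(u\,\vartheta\,\theta(u/U)\big)\Omega ,
\]
where the field is smeared on $N$ only. Indeed, the difference is a sum of vectors of types $(n,j)$ and $(i,n)$.

\emph{The main term.} By Lemma~\ref{lem:R}, each of the $O(n)$ dyadic pieces of $\Psi_n$ in $u$ satisfies $\|kR^2\cdot\|\le C\epsilon^{1/2}$. By Lemma~\ref{lem:cuts}(c), we may therefore replace $P_f\Psi_n$ by $kf(X)\Psi_n$. The operator $-ikf(X)$ changes the test function into $f\,\partial_u(u\vartheta\theta(u/U))$. Since $C\Omega$ is smooth, removing the factor $\chi$ costs $O(n\epsilon)$. On the support of $\vartheta\, c_{uu}$ we have $\vartheta=1$, and $\partial_u(u\theta(u/U))$ is again a cutoff function. This proves \eqref{eq:flux}.
\end{proof}

For bounded $f\in\F$, let $Y_f=P_f/k$. These are bounded operators on $\K$ that commute with $X$, and $Y_1=1$. By Prop.~\ref{pro:flux}, they are additive in $f$. They are positive and covariant under translations of $x$, and Lemma~\ref{lem:cuts}(c) shows that no mass escapes to infinity. Hence
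\begin{equation}
Y_f=\int f(X+y)\,\mu(dy),
\end{equation}
with a normalized positive operator valued measure $\mu$ on $\R^2$ that acts on $\I$. Applying Lemma~\ref{lem:cuts}(c) to $x_i\theta(x/r)$ with $r\to\infty$, we get $\int y\,\mu(dy)=0$ on $D(R^2)$.

\begin{lemma}\label{lem:tail}
Let $\psi=\tilde\phi(M^2)\sigma_d$, and let $g\in C_c^\infty(\R^2\setminus0)$. As $r\to\infty$, uniformly for $\phi$ and $g$ in bounded sets,
\[
\ip\psi{\mu(|y|>r)\psi}=o(r^{-3}),\qquad \|\mu(g(\cdot/r))\psi\|=O(r^{-7/3}).
\]
\end{lemma}

\begin{proof}
Let $A=T_{\alpha\beta}(\varphi)$ and $\Psi=\Delta^{1/4}A\Omega$ be as in Lemma~\ref{lem:R}, with $\varphi$ real. Then $\ip\Psi{P_f\Psi}=-i\ip{JAJ\Omega}{P_fA\Omega}$. For $f=1-\theta(x/r)$, the integrand in \eqref{eq:flux} is supported in $u\ge cr^2$. By Lemma~\ref{lem:far}, the result is $o(r^{-3})$. On $k\sim1$, we have $\|1(|X|>r)\Psi\|=O(r^{-n})$ for all $n$, since $kX^2\le2Q$. So the first estimate holds for the $(k,p)$-averages of $\Psi$, and thus for $\psi$, as in Lemma~\ref{lem:R}.

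For the second estimate, we may assume $g\ge0$. Let $m=\mu(g(\cdot/r))$. Lemmas~\ref{lem:cuts}(c) and \ref{lem:R} give $\|m^2\psi\|=O(r^{-4})$. By H\"older's inequality, $\|m\psi\|^2\le\ip\psi{m\psi}^{2/3}\|m^2\psi\|^{2/3}=O(r^{-14/3})$.
\end{proof}

\section{The trace in a homogeneous theory}\label{sec:trace}

Now let $\A$ be homogeneous. Then $\mu$ is dilation covariant, and the Gram matrix of the $s_{AB}$ is
\[
\big(\gamma_0\delta_{AB}\delta_{CD}+\gamma_2(\delta_{AC}\delta_{BD}+\delta_{AD}\delta_{BC})\big)\,dM^2
\]
with two constants $\gamma_0,\gamma_2$. We call a number \emph{universal} if it is a linear function of $(\gamma_0,\gamma_2)$ whose coefficients do not depend on the theory. Our goal is to show that the energy flux of $L\Omega$ has no transverse spread.

\subsection{Boost invariant vectors}

We regard the elements of $\K$ as boost invariant wave functions, and we set $w=M^2+p^2=2kH$. Exchanging $u$ and $v$ gives operators $\bar Y_g$ and $\bar X$ for the plane $u=0$. They commute with $K$ and $H$, and so they also act on $\K$.

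For a symmetric tensor $h$ and a vector field $\xi$ on $\R^2$, with Fourier transforms $\hat h$ and $\hat\xi$, we define the generalized vectors
\[
t(h)=w^{-1}\hat h_{ij}T_{ij},\qquad b(\xi)=k^{-1}\hat\xi_jT_{uj},\qquad \bar b(\xi)=H^{-1}\hat\xi_jT_{vj}.
\]
With $(\partial\xi)_{ij}=\partial_{(i}\xi_{j)}$, the conservation law reads
\begin{equation}\label{eq:cons}
t(\partial\xi)=-\tfrac i2\big(b(\xi)+\bar b(\xi)\big).
\end{equation}

Define $\phi_1\in C_c^\infty(0,\infty)$ by $\chi(z/4)-\chi(z)=z\tilde\phi_1(z)$. Then $t(h)=\sum_{\Lambda\in2^{\mathbb Z}}t_\Lambda(h)$, with partial sums $\chi(w/\Lambda^2)t(h)$. As a function of $X$,
\begin{equation}\label{eq:tL}
t_\Lambda(h)=\Lambda^{-2}\int d\tau\,\phi_1(\tau)\,e^{-\tau(M^2-\nabla^2)/\Lambda^2}
\big(h_{ij}M^2s_{ij}+2i\,\partial_ih_{ij}\,Ms_{j3}-\partial_i\partial_jh_{ij}\,s_{33}\big).
\end{equation}
At each $X$, this is a vector to which Lemma~\ref{lem:tail} applies at scale $\Lambda$. At a distance $r$ from $\supp h$, it is smaller by a factor $e^{-c\Lambda^2r^2}$. In particular, $\theta(X)t(h)$ is an element of $\K$ whenever $\theta$ vanishes near $\supp h$. For $f\ge0$, we write $\|\Psi\|_f^2=\ip\Psi{Y_f\Psi}$.

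\begin{lemma}\label{lem:est}
\begin{enumerate}
\item[(a)] Let $f\ge0$ be bounded, with support at a distance at least $d>0$ from $\supp h$. Then the series for $t(h)$ converges in $\|\cdot\|_f$, and $Y_ft(h)\in\K$ is well defined. If $h$ is a normalized bump function of width $\delta$, then $\|t(h)\|_f=o(\delta^{3/2})$, uniformly in the position of the bump.
\item[(b)] If $f\in C_c^\infty$ equals an affine function $\ell$ near $\supp\xi$, then $(Y_f-\ell(X))\,\chi(w/\Lambda^2)b(\xi)\to0$ in norm as $\Lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|t_\Lambda(h)\|\le C\min(\delta\Lambda,\delta^2\Lambda^2)$. For $\Lambda\ge1$, passing to $\|\cdot\|_f$ gains a factor $o(\Lambda^{-3/2})$, by Lemma~\ref{lem:tail}. Summing over $\Lambda$ gives the estimate. Also, $\|Y_f\Psi\|^2\le\|f\|_\infty\|\Psi\|_f^2$.

(b) The vector $\chi(w/\Lambda^2)b(\xi)$ has norm $O(\Lambda^2)$, and it is concentrated at $X\in\supp\xi$ up to Gaussian tails. We decompose $f-\ell$ over dyadic annuli. The second estimate of Lemma~\ref{lem:tail} then gives the bound $O(\Lambda^{2-7/3})$.
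\end{proof}

\subsection{Comparison of two null planes}

We write $\partial^2g$ for the Hessian of $g$.

\begin{proposition}\label{pro:cross}
If $f,g\in C_c^\infty(\R^2)$ have disjoint supports, then $Y_f\,t(\partial^2g)=\bar Y_g\,t(\partial^2f)$.
\end{proposition}

\begin{proof}
Let $B$ be smooth and localized in $W'$. For $y_1\ne y_2$, let $\mathcal C(y_1,y_2)$ be the part of $\omega(B[T(y_1),T(y_2)])$ that is supported where $y_1$ lies in the future of $y_2$. This distribution is conserved in both arguments. On pairs with $x_1\ne x_2$, it can be obtained by inserting the condition $v_1>v_2$, or equally well the condition $u_1>u_2$.

Let $F_1(v)$ and $F_2(u)$ be test functions supported in $v<0$ and $u>0$, respectively. We evaluate $\mathcal C$ on
\begin{equation}\label{eq:slabs}
T_{uu}\big(\theta(u/U)F_1''f\big)\quad\text{and}\quad T_{vv}\big(\theta(v/V)F_2''g\big).
\end{equation}
Only points in $W$ contribute, so all fields involved commute with $B$. Conservation gives
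\begin{equation}\label{eq:gauge}
\partial_v^2T_{uu}=\partial_i\partial_jT_{ij}-\partial_u(\partial_iT_{vi}+\partial_vT_{uv}).
\end{equation}
Thus the first field in \eqref{eq:slabs} may be replaced by $T_{ij}(\theta(u/U)F_1\partial_i\partial_jf)$, plus terms supported where $\theta'(u/U)\ne0$. We call this its \emph{transverse form}. The second field has a transverse form as well.

We first show that the limits $U\to\infty$ and $V\to\infty$ can be taken in either order. Split each field into a central part, with a fixed large cutoff, and into dyadic far parts. Put the central parts into transverse form.

By (W1) and (W2), the far part at $u\sim U$ creates a vector of norm $O(U^{-2})$. So two far parts contribute $O(U^{-2}V^{-2})$, and a far part paired with the cutoff terms of a central part contributes $O(U^{-2})$.

It remains to pair the far part at $u\sim U$ with the $T_{ij}$ term of the other central part. Fix $v_1$, and decompose that term dyadically into pieces $A_\epsilon$ with $v_1-v_2\sim\epsilon$. Since the supports of $f$ and $g$ are disjoint, only $\epsilon\ge c/U$ contributes. We have $\|(1+\epsilon H)^mBA_\epsilon\Omega\|=O(\epsilon^{-1/2})$ for all $m$. The wave of $T_{uu}$ on the plane $v=v_1$, multiplied by $(1+\epsilon H)^{-m}$, has norm $O(U^{-2}\epsilon^{-1})$. The sum over $\epsilon$ is $O(U^{-1/2})$. The same holds with $u$ and $v$ exchanged, so all sums converge absolutely.

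Now let $U\to\infty$ first, with the entire second field in transverse form. For each $v_1$ and $\epsilon$, Prop.~\ref{pro:flux} replaces the integral of $T_{uu}$ by $e^{iHv_1}P_fe^{-iHv_1}$. The sum over $\epsilon$ produces the wave $\hat F_2(k)(iH)^{-1}T_{ij}(\partial_i\partial_jg)$, with a smooth cutoff at $H\sim1/\epsilon$ for the smallest $\epsilon$. We may change this cutoff to $\chi(\epsilon H)$. Indeed, the difference tends weakly to zero in the dual of $D(H^{1/2})$, while $P_fe^{-iHv_1}B^*\Omega\in D(H^{1/2})$ by Lemma~\ref{lem:poly}. Then Lemma~\ref{lem:est}(a) applies. The cutoff terms at $v\sim-V$ create vectors that tend to zero in norm as $V\to\infty$. We obtain
\[
2i\,\ip{B^*\Omega}{H^2k^2\hat F_1(H)\hat F_2(k)\,Y_f\,t(\partial^2g)} .
\]
In the other order, the commutator changes sign, and $\int_{v<0}e^{iHv}dv=-i/H$ is replaced by $\int_{u>0}e^{iku}du=i/k$. So we get the same expression with $\bar Y_g\,t(\partial^2f)$. Since $B$, $F_1$ and $F_2$ are arbitrary, the claim follows.
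\end{proof}

\begin{proposition}\label{pro:univ}
Let $\xi$, $g$, $f$ be test functions, where $f\ge0$ vanishes near $\supp\xi\cup\supp g$. Then
\begin{equation}\label{eq:univ}
\ip{t(\partial\xi)}{Y_f\,t(\partial^2g)}=\tfrac i2\ip{\bar b(\xi)}{g(\bar X)\,t(\partial^2f)} .
\end{equation}
In particular, the left-hand side is universal.
\end{proposition}

\begin{proof}
The right-hand side converges, because $g(\bar X)t(\partial^2f)$ decays rapidly in the mass. It involves only the two-point function of $T$, so it is universal.

First let $g$ be affine near $\supp\xi$, and let $\Xi=Y_ft(\partial^2g)=\bar Y_gt(\partial^2f)$. By \eqref{eq:cons}, the left-hand side is the limit of $\frac i2\ip{\chi(w/\Lambda^2)(b(\xi)+\bar b(\xi))}\Xi$. Let $\theta$ equal $1$ near $\supp\xi$, with support where $g$ is affine and $f=0$. In the term with $b$, we may insert $\theta(X)$. Since $\theta(X)t(\partial^2g)\in\K$, Lemma~\ref{lem:est}(b) shows that this term tends to $0$. In the term with $\bar b$, we insert $\theta(\bar X)$ and use the second expression for $\Xi$. The same lemma, for the plane $u=0$, then gives the right-hand side of \eqref{eq:univ}.

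In general, write $\xi=\sum_a\xi_a$, using a partition of unity into $O(\delta^{-2})$ cells of size $\delta$. For each $a$, write $g=g_a+r_a$, where $g_a$ is affine near $\supp\xi_a$ and $r_a$ is $\delta^2$ times a normalized bump of width $\delta$. Then \eqref{eq:univ} holds for $(\xi_a,g_a)$. For $(\xi_a,r_a)$, the left-hand side is $\delta^{-1}o(\delta^3)$ by Lemma~\ref{lem:est}(a). The right-hand side is an integral of smooth functions against $r_a\xi_a$ and $r_a\partial\xi_a$, so it is $O(\delta^3)$. Summing over $a$ and letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{The sum rule}

The difference $\chi(M^2/4\Lambda^2)-\chi(M^2/\Lambda^2)$ contains a factor $M^2$. So by Lemma~\ref{lem:tail}, the limits
\[
\varsigma_{ij,kl}(dy)=\lim_{\Lambda\to\infty}\ip{\chi(M^2/\Lambda^2)s_{ij}}{\mu(dy)\,\chi(M^2/\Lambda^2)s_{kl}}
\]
exist on $\R^2\setminus0$. They form a positive matrix of measures, and $y^2\varsigma(dy)$ is dilation invariant. In contrast, the same lemma gives
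\begin{equation}\label{eq:good}
\mu(|y|>r)^{1/2}\,\chi(M^2/\Lambda^2)\,s_{33}\to0\qquad(\Lambda\to\infty).
\end{equation}

\begin{theorem}\label{thm:sum}
In a homogeneous theory, $\varsigma_{ii,jj}=0$.
\end{theorem}

\begin{proof}
For $\I$-valued functions of $X$, consider the flux at the origin,
\[
\ip\Psi{\Psi'}_0=\int\ip{\Psi(-y)}{\mu(dy)\Psi'(-y)}.
\]
It is the limit of $\ip\Psi{Y_f\Psi'}$ as $f$ tends to a delta function. Suppose that $\Psi(X)=m(X)\,\tilde\phi_X(M^2/\Lambda^2)\sigma_d$, with $\phi_X$ in a bounded set. We expand $\phi_X$ in a Fourier series in $\tau$ and apply Lemma~\ref{lem:tail} on dyadic annuli. This gives
\begin{equation}\label{eq:semi}
\|\Psi\|_0\le C\Lambda^{1+d}\sup_X|m(X)|\,(1+\Lambda|X|)^{-5/4}.
\end{equation}
Thus $\|t(h)\|_0$ is finite if $h$ vanishes near $0$, and Prop.~\ref{pro:univ} extends to $\ip\cdot\cdot_0$.

Let $h$ be a symmetric tensor that is \emph{linear} in $x$. For dyadic $\epsilon$, set $\theta_\epsilon=\theta(x)-\theta(x/\epsilon)$ and $\pi_\epsilon=\chi(\epsilon^2M^2)-\chi(M^2)$. By \eqref{eq:tL} and \eqref{eq:semi},
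\[
\|t_\Lambda(\theta h)-t_\Lambda(h)\|_0\le C\Lambda^{-1/4}\quad(\Lambda\ge1),\qquad
\|t_\Lambda(\theta h)\|_0\le C\Lambda^3\quad(\Lambda<1).
\]
By dilation covariance, the corresponding bounds hold for $\theta(x/\epsilon)h$ at scale $1/\epsilon$. The heat kernel in \eqref{eq:tL} acts trivially on $h$, and we obtain
\begin{equation}\label{eq:model}
t(\theta_\epsilon h)=\pi_\epsilon\,h_{ij}(X)s_{ij}+2i\,\partial_ih_{ij}\,\pi_\epsilon M^{-1}s_{j3}+O(1)
\end{equation}
in $\|\cdot\|_0$, uniformly in $\epsilon$. In the same way, $\pi_\epsilon h_{ij}(X)s_{ij}=(\theta_\epsilon h_{ij})(X)s_{ij}+O(1)$.

The two main terms in \eqref{eq:model} are orthogonal, because $\int y\,\mu(dy)=0$. The scalar products of the second terms are universal, because $\int\mu(dy)=1$. Therefore
\begin{equation}\label{eq:log}
\lim_{\epsilon\to0}\frac{\ip{t(\theta_\epsilon h)}{t(\theta_\epsilon h')}_0}{\log(1/\epsilon)}=\kappa(h,h')+\text{universal},
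\end{equation}
where
\[
\kappa(h,h')=\frac1{\log2}\int_{1\le|y|<2}\bar h_{ij}\,h'_{kl}\,\varsigma_{ij,kl}(dy).
\]

Every linear $h$ equals $\partial\xi$ for a quadratic vector field $\xi$. Suppose that $h'=\partial^2g$ with $g$ cubic. By dilation covariance, we may replace $\theta_\epsilon h$ by $\partial(\theta_\epsilon\xi)$, and $\theta_\epsilon h'$ by $\partial^2(\theta_\epsilon g)$, at a cost $O(1)$ in $\|\cdot\|_0$. By Prop.~\ref{pro:univ}, $\kappa(h,h')$ is then a limit of universal numbers.

Now let $z=x_1+ix_2$, and let $e$ be the tensor with $e_{11}=-e_{22}=1$ and $e_{12}=i$. Set
\[
h_0=z\,\delta,\qquad h_1=\bar z\,e,\qquad h_3=z\,e .
\]
Then $2h_0+h_1=\partial^2(z^2\bar z)/2$ and $h_3=\partial^2(z^3)/6$. Also, $\kappa(h_1,h_1)=\kappa(h_3,h_3)$, since $|\bar z|=|z|$. Hence
\[
4\kappa(h_0,h_0)=\re\kappa(2h_0-h_1,\,2h_0+h_1)+\kappa(h_3,h_3).
\]
It follows that there are numbers $a_\epsilon,a'_\epsilon$, independent of the theory, such that
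\begin{equation}\label{eq:kappa}
\kappa(h_0,h_0)=\lim_{\epsilon\to0}\,(a_\epsilon\gamma_0+a'_\epsilon\gamma_2).
\end{equation}

We evaluate \eqref{eq:kappa} for the free massless scalar field, with its improved and its canonical stress tensor. The measure $\mu$ is the same in both cases, since it depends on the net only. For the improved tensor, $s_{ii}=-s_{33}$. The canonical tensor differs from it by a multiple of $\delta_{AB}$, so that $s^{\rm can}_{ii}=2s_{33}^{\rm can}-3s_{33}^{\rm imp}$. By \eqref{eq:good}, $\kappa(h_0,h_0)=0$ in both cases.

The two pairs $(\gamma_0,\gamma_2)$ are linearly independent: both are nonzero, and only the improved tensor is traceless. Hence $a_\epsilon,a'_\epsilon\to0$, and $\kappa(h_0,h_0)=0$ in every homogeneous theory. Since $\varsigma_{ii,jj}$ is positive and $y^2\varsigma$ is dilation invariant, this proves the theorem.
\end{proof}

We translate this result into a property that makes sense without dilations.

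\begin{definition}
A scale bounded theory has \emph{null-local trace} if the following holds. Let $C$ be smooth and localized in a finite union of double cones, with closure $\Gamma$. Let $y$ be spacelike to $\Gamma$, and let $\Gamma$ lie strictly in the future of some null plane through $y$. Then $\nabla c_L(y)=0$.
\end{definition}

\begin{corollary}\label{cor:nl}
Every homogeneous theory has null-local trace.
\end{corollary}

\begin{proof}
Let $C=C^*$. We can choose coordinates in which the plane is $N$, the point $y$ has $u>0$, and $\Gamma$ is spacelike to $\mathcal R_f$, where $f\in\F$ is bounded and vanishes near the $x$-coordinate of $y$. Let $F=F_1(u)F_2(x)$ be real and supported near $y$, and set
\[
\Psi_\Lambda=\chi(M^2/\Lambda^2)\,L(\partial_uF)\Omega .
\]
Real functions of $M$ commute with $J$ and $\Delta$, so they preserve $\St_0$. Since $\Psi_\Lambda$ is a limit of such functions applied to vectors $T^\alpha{}_\alpha(\varphi)\Omega$ with $\supp\varphi\subset W$, it lies in $\St_0$. Hence $e^{iP_f}\Psi_\Lambda\in\St_f$, and $\im\ip{e^{iP_f}\Psi_\Lambda}{C\Omega}=0$.

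By Thm.~\ref{thm:sum} and \eqref{eq:good}, $P_f\Psi_\Lambda\to0$ in norm. Therefore $\im\ip{\Psi_\Lambda}{C\Omega}\to0$, which means $\partial_uc_L(y)=0$. The same argument applies to all nearby null planes through $y$, and their generators span $\R^4$.
\end{proof}

\section{Dilation covariance}\label{sec:dil}

\subsection{Construction of the dilations}

In this subsection, $\A$ is scale bounded with null-local trace. We set
\[
\sF(v)=e^{ivH},\qquad \sL(s)=e^{isQ},\qquad Q(v)=\sF(v)Q\sF(-v),
\]
and we let $\Q=D(H^{1/2})\cap D(Q^{1/2})$, with its natural norm.

\begin{lemma}\label{lem:virial}
On $\D_-$ one has $Q(v)=Q+vG+v^2H$ for $v\ge0$, where $G=Q(1)-Q-H$.
\end{lemma}

\begin{proof}
Let $t=(u+v)/\sqrt2$ and $x_3=(u-v)/\sqrt2$. Let $A$ and $B$ be smooth, and localized in double cones of radius $r/10$ around the points $(t,x_3,x)=(r,2r,0)$ and $(r,-2r,0)$. Let $C=BA$.

Consider a point $y$ with $|u|,|v|<r/10$. It is spacelike to both regions. Choose a transverse unit vector $n$ with $n\cdot x\ge0$. Both regions lie in the future of the null plane $t'-t=n\cdot(x'-x)$. So $\nabla c_L(y)=0$. The same is true for $|v|<r/10$ and $x^2\gg r(r+|u|)$, where a wedge separates $y$ from both regions.

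We apply Prop.~\ref{pro:flux} on the planes with $|v|<r/10$, and differentiate twice using \eqref{eq:gauge}. By Lemma~\ref{lem:far}, the terms containing $\theta'$ vanish as $U\to\infty$. This gives
\[
\frac{d^2}{dv^2}\ip{B^*\Omega}{Q(v)A\Omega}=\lim_{U\to\infty}\int_{u>0}\theta(u/U)\,c_{ii},\qquad
c_{ii}=2c_{uv}-(2\partial_u\partial_v-\partial_i\partial_i)c_L .
\]
The integral of $c_{uv}$ tends to $\ip{B^*\Omega}{HA\Omega}$. This is the Ward identity for $H$, whose closing term at $u\sim U$ vanishes by Lemma~\ref{lem:far}. The terms with $c_L$ are total derivatives. They have no boundary term at $u=0$ or at large $|x|$, by the previous paragraph, and the one at $u\sim U$ vanishes by Lemma~\ref{lem:far}.

For large $r$ and fixed $v\ge0$, the operator $Q(v)-Q-vG-v^2H$ thus has vanishing matrix elements between $B^*\Omega$ and $A\Omega$. It is defined on $B^*\Omega$, so the spectrum condition extends this to all translates of $A$. For a translate in $\{v<0\}$, it is also defined on $A\Omega$, so the identity extends to all translates of $B$. Since $r$ is arbitrary, the claim follows.
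\end{proof}

\begin{lemma}\label{lem:core}
$\D_-$ is dense in $\Q$.
\end{lemma}

\begin{proof}
Let $\Q_0$ be the closure of $\D_-$. The boosts act on $\Q$ as a strongly continuous group, and they preserve $\Q_0$. Let $V=\sF(-a)\sL(s)$ with $a,s>0$, and let $A$ be a smooth local element of $V\M_0V^*$. Then
\[
\Delta^{1/4}A\Omega=e^{-aH}e^{-sQ}\Delta^{1/4}V^*A\Omega .
\]
By \eqref{eq:DG}, $e^{-aH}e^{-sQ}$ is bounded from the Hilbert space to $\Q$. Gaussian averaging over the boosts then shows $\Delta^{1/4}A\Omega\in\Q_0$. The vectors $\Delta^{1/4}V^*A\Omega$ are dense, so the range of $e^{-aH}e^{-sQ}$ lies in $\Q_0$.

Let $\psi\in\Q$. By Lemma~\ref{lem:poly}, $\sL$ is a strongly continuous group of linear growth on $\Q$. So the vectors $\psi_n=\theta(Q/n)\psi$ converge to $\psi$ in $\Q$. The vectors $e^{-aH}\psi_n$ lie in $\Q_0$, and by \eqref{eq:DG} they stay bounded in $\Q$ as $a\to0$. Hence $\psi_n\in\Q_0$.
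\end{proof}

\begin{lemma}\label{lem:sl2}
The groups $\sF$ and $\sL$ act strongly continuously on $\Q$. There are bounded forms $G$ and $\tilde Q$ on $\Q$ such that $\sF(v)$ and $\sL(s)$ transform $H$, $G$, $\tilde Q$ in the same way as the maps $y\mapsto y+v$ and $y\mapsto y/(1-sy)$ transform the vector fields $\partial_y$, $-2y\partial_y$, $y^2\partial_y$. The form $k'=Q-\tilde Q$ is nonnegative and invariant under both groups.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poly}, $\sL(s)H\sL(-s)=H-sG+s^2\tilde Q$ with bounded forms $G$ and $\tilde Q\le Q$. By the group law, $\sL(s)G\sL(-s)=G-2s\tilde Q$, and $\tilde Q$ is invariant under $\sL$. Differentiating at $s=0$, we find for $\psi\in\D_-$ that $G(\psi)=-2\im\ip{H\psi}{Q\psi}$. So $G$ is the form of the operator in Lemma~\ref{lem:virial}.

By Lemma~\ref{lem:core}, the formula for $Q(v)$ extends to $\Q$ for $v\ge0$. Conjugation with $J$ and the group law extend it to all $v$, and they give $\sF(v)G\sF(-v)=G+2vH$.

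Differentiating the transformation laws of $G$, we get for $\psi\in\D_-$
\[
\tilde Q(\psi)=-\im\ip{G\psi}{Q\psi},\qquad H(\psi)=-\im\ip{H\psi}{G\psi}.
\]
Inserting $\sF(-v)\psi$ into the first formula yields $\sF(v)\tilde Q\sF(-v)=\tilde Q+vG+v^2H$.
\end{proof}

\begin{theorem}\label{thm:dil}
A scale bounded theory with null-local trace has all the properties stated for $\A_z$ in Thm.~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $V$ be a product of factors $\sF$ and $\sL$ whose arguments depend smoothly on a parameter. Then $V$ is differentiable as a form on $\Q$. By Lemma~\ref{lem:sl2}, $-iV^{-1}\dot V$ is the logarithmic derivative of the corresponding path of M\"obius maps, expressed by $H,G,\tilde Q$, plus $\dot s\,k'$. Here $s$ is the sum of the arguments of the factors $\sL$. Two such paths with the same logarithmic derivative and the same initial value coincide, as one sees by differentiating $V_1V_2^{-1}$.

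For $\rho>0$ and $a\ne0$, consider
\[
\sT(\rho,a)=\sF(a\rho)\,\sL\Big(-\frac{\rho-1}{a\rho}\Big)\,\sF(-a)\,\sL\Big(\frac{\rho-1}a\Big),\qquad s=\frac{(\rho-1)^2}{a\rho}.
\]
Its M\"obius map is $y\mapsto\rho^2y$, independently of $a$. Fix $\rho\ne1$, and use $s$ in place of $a$ as parameter. Then $\sT_{s_1}^{-1}\sT_{s_2}$ has logarithmic derivative $k'$ in $s_2$. By uniqueness, it equals $e^{i(s_2-s_1)\kappa}$, with a selfadjoint $\kappa$ that depends neither on $\rho$ nor on the sign of $a$. This group preserves $\Q$ and the forms $H,G,\tilde Q,k'$, and $\kappa\ge0$ because $k'\ge0$.

The unitaries $E(\rho)=\sT(\rho,a)e^{-is\kappa}$ have logarithmic derivative $-G/\rho$, and $E(1)=1$. So they do not depend on $a$, and they form a group. The boosts rescale $a$, and $J$ changes its sign. It follows that $\kappa$ has weight one and commutes with $J$, while $E(\rho)$ commutes with $K$ and $J$. By (M2),
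\[
E(\rho)\St_0=\St_0,\qquad \sT(\rho,a)\St_0\subset\St_0\quad(a>0).
\]

To pass to the algebras, we use the following remark. Let $\mathcal N_1,\mathcal N_2\subset\M$ have $\Omega$ as a common cyclic and separating vector, and suppose that the standard subspace of $\mathcal N_1$ is contained in that of $\mathcal N_2$. Then $\mathcal N_1\subset\mathcal N_2$. Indeed, for $A=A^*\in\mathcal N_1$ there are $A_n=A_n^*\in\mathcal N_2$ with $A_n\Omega\to A\Omega$. Then $A_n\to A$ on the dense set $\M'\Omega$, so $A$ commutes with $\mathcal N_2'$.

Let $\rho>1$ and $a>0$. By the inclusion in \eqref{eq:DG}, both $\sT\M_0\sT^*$ and $\M_0$ are contained in $\sF(a\rho)\M_0\sF(-a\rho)$. Hence $\sT\M_0\sT^*\subset\M_0$. Letting $a\to\infty$ gives $E(\rho)\M_0E(\rho)^*\subset\M_0$, and the same remark shows equality.

Finally, $\sF(v)\M_{x^2/2v}\sF(-v)$ is the algebra of the region $V_+\cap\{v'<v\}$. These algebras increase to $\A(V_+)$ as $v\to\infty$. Their modular groups, at parameter $-t/2\pi$, are
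\[
\sF(v)\,\sL\Big(\frac{1-e^t}v\Big)\,\sF(-e^{-t}v)\,e^{itK}
=\sT(e^t,e^{-t}v)\,\sL\Big(\frac{e^t-e^{2t}}{v}\Big)\,e^{itK}.
\]
They converge strongly to $D(e^t):=E(e^t)e^{itK}$. This group therefore normalizes $\A(V_+)$, and the KMS condition passes to the limit. So $\Omega$ is separating for $\A(V_+)$, and $D$ is its modular group.

In particular, $D$ commutes with the Lorentz transformations, and by Borchers' theorem \cite{Bor} it rescales the translations. We have shown that it preserves $\A(W)$. Thus it acts geometrically on all wedge algebras, and on their intersections.
\end{proof}

\subsection{Application to scaling limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:limit} and Cor.~\ref{cor:nl}, $\A_0$ has null-local trace. Let $\underline C\in\uA$ be smooth, selfadjoint, and localized in $\Gamma$. Let $\varphi$ be a derivative of a real test function that is supported in the open set of points $y$ admitted in the definition of null-locality. Consider
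\[
F(z)=\im\ip{L(\varphi)\Omega_z}{\pi_z(\underline C)\Omega_z}.
\]
Cutting off small masses approximates $L(\varphi)\Omega_z$ by vectors $T^\alpha{}_\alpha(\varphi')\Omega_z$, with $\varphi'$ a Schwartz function. The approximation is uniform in $z$, because $\|1_{[0,m]}(M)s_{AB}\|\le Cm$. By Lemma~\ref{lem:limit}, $F$ is therefore continuous.

We may multiply $\underline C$ with any selfadjoint central element, without changing its localization. So $\int g\,F\,d\nu=0$ for all $g\in C(\Z)$. Since $\nu$ has full support, $F(z)=0$ for every $z$. By weak density of the operators $\pi_z(\underline C)$, each $\A_z$ has null-local trace. Now apply Thm.~\ref{thm:dil}.
\end{proof}

\begin{corollary}
Let $\A$ be as in Thm.~\ref{thm:main}.
\begin{enumerate}
\item[(a)] In the pure components of invariant limit states, the mass operator has no eigenvalue other than $0$.
\item[(b)] If $\A$ has a unique scaling limit in the sense of \cite[Def.~4.1]{BDM}, then all its pure limits have dilation covariant dual nets.
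\end{enumerate}
\end{corollary}

\begin{proof}
(a) On the subspace $M>0$, the operator $\log M$ and the dilations satisfy the Weyl relations. (b) By wedge duality, the unitaries in the definition of a unique limit identify the wedge algebras of all pure limits. At least one of these limits is a component of an invariant state.
\end{proof}

\begin{corollary}
Let $\A$ be a net in the vacuum sector on $\R^{3+1}$, with geometric modular action and a stress tensor. Suppose that a single dilation $\lambda_0\ne1$ is implemented by a unitary $D_0$ that fixes $\Omega$, acts geometrically on the net and on the Poincar\'e group, and transforms $T$ with dimension $4$. Then $\A^d$ is covariant under all dilations.
\end{corollary}

\begin{proof}
The bound \eqref{eq:canon} holds for all $\lambda>0$, since the expression in it is periodic in $\log\lambda$. Let $C$ be smooth, selfadjoint and local, and let $g$ be a bump function supported near $1$. Then
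\[
\underline C_\lambda=\sum_ng(\lambda/\lambda_0^n)\,D_0^nCD_0^{-n}
\]
defines an element of $\uA$. We apply Cor.~\ref{cor:nl} to $\pi_0(\underline C)$ in an invariant limit state. The function of $\lambda$ to which the mean is applied is periodic in $\log\lambda$, so its mean is its average over one period. Letting $g$ concentrate at $1$, we see that $\A$ itself has null-local trace. Now apply Thm.~\ref{thm:dil}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that, in four dimensions, a stress tensor of canonical dimension forces the pure components of an invariant scaling limit to be dilation covariant. The dilations found in \cite{BDM} move these components among each other, and they need not be generated by any local quantity. Their existence nevertheless implies a sum rule, and the sum rule produces a second dilation group, which acts within each component.

Three limitations should be pointed out. First, the theorem covers those pure limit states that occur in some invariant state. It does not exclude other behavior along a sequence of scales of vanishing logarithmic density, unless the limit is unique. To exclude it, one would need a version of Thm.~\ref{thm:sum} at finite scales, with summable errors; this would amount to a rigorous $a$-theorem. Second, covariance is proved for the wedge algebras and the dual net, not for the limit net itself. Third, we have not proved conformal covariance, although Lemma~\ref{lem:sl2} provides a M\"obius algebra for each null direction.

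Some bound such as \eqref{eq:canon} appears to be indispensable. It fails for an infinite tower of free fields with geometrically growing masses, which is the kind of model proposed in \cite{Buc} as a candidate for a degenerate scaling limit. The dimension of space-time enters through the logarithm in \eqref{eq:log}, and we do not know whether the theorem holds in 2+1 dimensions.

\end{document}
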